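\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,hyperref,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\RFH}{\mathrm{RFH}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title[Symplectic homology in positive characteristic]{Symplectic homology in positive characteristic and infinitely many leaf-wise intersections}
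\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symplectic homology, leaf-wise intersections, Tate construction, dilations}
\subjclass[2020]{53D40, 53D37, 19D55}

\begin{abstract}
We study the question whether symplectic homology is always zero or infinite dimensional. For stably polarized Weinstein domains and coefficients $\F_p$ we show that finite dimensionality forces the circle action to be trivial, excludes all homology classes of infinite order, and restricts the degrees. In particular, the answer is yes for all such domains with a dilation. An integral version holds for every Weinstein domain with vanishing first Chern class. We also show that non-vanishing of symplectic homology alone generically yields infinitely many leaf-wise intersections.
\end{abstract}
\maketitle

\section{Main Results}\label{sec:results}

Let $X$ be a Weinstein domain of dimension $2n>0$. We write $\SH^*(X;k)$ for its symplectic homology with coefficients in $k$. This is the direct limit of Floer groups used in \cite{AM}, but we grade it cohomologically, with the unit in degree zero. It splits into summands $\SH^*_a$ according to the homology class $a\in H_1(X;\Z)$ of an orbit. It also carries a circle action, whose first term is the BV operator $\Delta$; see Section \ref{sec:definitions}.

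An old question, recorded in \cite{Gan3}, asks whether $\SH^*(X;k)$ is always zero or infinite dimensional. If $\partial X$ had no closed Reeb orbit, it would be the ordinary cohomology of $X$. Then the circle action would be trivial, only $a=0$ would occur, and there would be no negative degrees. We prove that in positive characteristic any finite dimensional symplectic homology comes close to having these three properties.

\begin{Thm}\label{thm:main}
Let $X$ be a stably polarized Weinstein domain and $p$ a prime. If $\SH^*(X;\F_p)$ is finite dimensional and non-zero, then the following holds.
\begin{enumerate}
\item The circle action on $\SH^*(X;\F_p)$ is trivial. In particular, $\Delta=0$.
\item $\SH^*_a(X;\F_p)=0$ for every class $a$ of infinite order.
\item The lowest and highest degrees $d_-$ and $d_+$ of $\SH^*(X;\F_p)$ satisfy $(p-1)d_-\geq -d_+$.
\end{enumerate}
\end{Thm}

Thus a single class which is moved by $\Delta$, or which lies over a homology class of infinite order, makes the whole group infinite dimensional.

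\begin{Cor}\label{cor:dilation}
If a stably polarized Weinstein domain has a dilation, a quasi-dilation or a cyclic dilation over $\F_p$, then $\SH^*(X;\F_p)$ is zero or infinite dimensional.
\end{Cor}

\begin{proof}
In each case an invertible element lies in the span of the images of the operators $\delta_j$ of Definition \ref{def:trivial}. If the circle action is trivial, this element is zero, and so is the ring.
\end{proof}

\begin{Cor}\label{cor:one_orbit}
Let $\Sigma$ be a closed contact manifold of dimension at least $5$. Assume that for some contact form there is a class $a\in H_1(\Sigma;\Z)$ of infinite order which contains exactly one closed Reeb orbit, and that this orbit is simple and non-degenerate. Then every stably polarized Weinstein filling of $\Sigma$ has infinite dimensional symplectic homology over $\F_2$.
\end{Cor}

\begin{proof}
For a Weinstein filling $X$ in these dimensions we have $H_1(\Sigma;\Z)=H_1(X;\Z)$. So $\SH^*_a(X;\F_2)$ is the local Floer homology of the orbit, which has rank two. Now apply part (2) of Theorem \ref{thm:main}.
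\end{proof}

Over the integers no polarization is needed.

\begin{Thm}\label{thm:integral}
Let $X$ be a Weinstein domain with $c_1(X)=0$ such that $\SH^*(X;\Z)$ is a finitely generated abelian group. Then the circle action on $\SH^*(X;\Q)$ is trivial, $\SH^*_a(X;\Q)=0$ for every class $a$ of infinite order, and $\SH^d(X;\Q)=0$ for all $d<0$.
\end{Thm}

Albers and McLean \cite{AM} use infinite dimensional symplectic homology to find infinitely many leaf-wise intersections of a generic Hamiltonian diffeomorphism. Our last theorem shows that on the generic level the alternative between zero and infinity always holds, for an elementary reason.

Let $\Sigma$ be a closed regular energy level in a symplectic manifold $M$. The orbits of the Hamiltonian flow on $\Sigma$ are called leaves. A point $x\in\Sigma$ is a \emph{leaf-wise intersection} of $\phi\in\Ham_c(M)$ if $x$ and $\phi(x)$ lie on the same leaf. A property is \emph{generic} if, for every compact neighborhood $K$ of $\Sigma$, it holds for the time-one maps of a residual set of smooth time-dependent Hamiltonians supported in $K$.

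\begin{Thm}\label{thm:generic}
Assume that the union of the closed leaves has empty interior in $\Sigma$. Then for generic $\phi$ the set of leaf-wise intersections has no isolated point. In particular, it is empty or infinite.
\end{Thm}

\begin{Cor}\label{cor:leafwise}
Let $(M,d\lambda)$ be exact and convex at infinity, and let $V\subset M$ be a compact region such that $(V,\lambda)$ is a Liouville domain with $\SH^*(V;\F_2)\neq0$. Put $\Sigma=\partial V$.
\begin{enumerate}
\item If the union of the closed leaves has empty interior, then a generic $\phi\in\Ham_c(M)$ has infinitely many leaf-wise intersections.
\item Assume that $V$ is a stably polarized Weinstein domain, and that over $\F_2$ its circle action is non-trivial or $\SH^*_a(V)\neq0$ for a class $a$ of infinite order. Then \emph{every} $\phi\in\Ham_c(M)$ has infinitely many leaf-wise intersections, or has one on a closed leaf.
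\end{enumerate}
\end{Cor}

A generic hypersurface has only countably many closed leaves. So part (1) extends \cite[Theorem 1.1]{AM} from the contact manifolds constructed there to all Liouville domains with non-zero symplectic homology, for instance to all those containing a closed exact Lagrangian.

\begin{Rmk}
We do not answer the question from \cite{Gan3} in general. The case left open by Theorem \ref{thm:main} would contain any $X$ whose boundary has no closed Reeb orbit, so excluding it would prove the Weinstein conjecture for these boundaries. We also make no claim about the dimension of $\SH^*(X;\Q)$.
\end{Rmk}

\begin{Rmk}
The closest general result we know is Ganatra's theorem that the wrapped Fukaya category is zero or non-proper \cite{Gan3}. It gives no lower bound on $\dim\SH^*$. In \cite{AM} infinitely many classes are produced directly, from a Lefschetz fibration over an annulus which is trivial over one end.

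On the algebraic side, part (1) of Theorem \ref{thm:main} is a Hodge-to-de Rham degeneration theorem. For smooth and \emph{proper} algebras this is due to Kaledin \cite{Kal}, and our dimension count follows Mathew's proof \cite{Mat}. Proposition \ref{prop:localization} is a variant of the localization theorems of Lipshitz--Treumann \cite{LT} and Lawson \cite{Law}. The point of our version is that it assumes neither properness nor any bound on degrees, since wrapped Floer algebras need not have these properties. The operator used for part (3) is the equivariant cap product studied by Chen \cite{Che} and Rezchikov \cite{Rez}. Polarizations were used for Smith theory in Floer homology by Large \cite{Lar}.
\end{Rmk}

\begin{Ex}
The cotangent bundle $T^*S^m$, $m\geq3$, has a dilation over every field. Dilations pass from the fiber to the total space of a Lefschetz fibration with $c_1=0$ and fiber dimension greater than two \cite{SS}. They also pass to products and to Liouville subdomains. Hence Corollary \ref{cor:dilation} applies to every stably framed Weinstein subdomain of an iterated Lefschetz fibration with $c_1=0$ and lowest fiber $T^*S^m$, whatever the vanishing cycles are. It applies as well to stably framed Weinstein subdomains of $Y\times T^*S^1$, for any Liouville domain $Y$ with $c_1(Y)=0$, because this product has a quasi-dilation.
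\end{Ex}

\subsection*{Idea of the proof}
Seidel \cite{Sei} and Shelukhin--Zhao \cite{SZ} compare the Floer homology of a Hamiltonian with the $\Z/p$-Tate homology of its $p$-th iterate. This does not pass to symplectic homology, because the Tate construction does not commute with direct limits. We therefore give up the action filtration and use a finite resolution of the diagonal bimodule of the wrapped Fukaya category. If this category is defined over the sphere spectrum, the comparison can be made one free bimodule at a time, and no limit is taken. The outcome is that the Tate homology of the Floer complex is as large as symplectic homology itself. In the finite dimensional case this leaves no room for a circle action.

\subsection*{Organization of the article}
Section \ref{sec:definitions} fixes conventions and states the results we quote. In Section \ref{sec:liftable} we define liftability at a prime and formulate the key Theorem \ref{thm:key}, whose proof occupies Section \ref{sec:proof_key}. Section \ref{sec:lifts} shows that the domains considered above are liftable. The results of this section are then deduced in Section \ref{sec:final}.

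\section{Main Definitions}\label{sec:definitions}

\begin{Def}
A \emph{stable polarization} of $X$ is an isomorphism $TX\oplus\C^m\cong E\otimes\C$ with $E$ a real vector bundle.
\end{Def}

Cotangent bundles and smooth complete intersections in $\C^N$ are stably polarized. A stable polarization determines a grading and a sign convention for Floer theory, and we use these. Over $\F_2$, or if $E$ is trivial, one obtains the usual groups. If we only assume $c_1(X)=0$, we trivialize the canonical bundle and use the usual signs. In both cases we call $X$ \emph{graded}.

The Floer complex $\SC^*(X;k)$ is an \emph{$S^1$-complex}. This means that besides the differential $\delta_0$ it carries operators $\delta_j$, $j\geq1$, of degree $1-2j$, such that $\delta=\sum_ju^j\delta_j$ satisfies $\delta^2=0$. Here $u$ is a formal variable of degree two. An $S^1$-complex is the same as a complex with a homotopy coherent circle action, and $\delta$ computes the Tate construction of this action \cite{Hoy}.

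\begin{Def}\label{def:trivial}
Over a field, homological perturbation transfers the $\delta_j$ to the cohomology of the complex. In this \emph{minimal model} $\delta_0=0$ and $\delta_1=\Delta$, and $\delta$ is unique up to conjugation. The circle action is \emph{trivial} if $\delta=0$ in the minimal model.
\end{Def}

A \emph{dilation} is a class $b$ with $\Delta b=1$, see \cite{SS}. For a quasi-dilation, $\Delta b$ is only required to be invertible. A cyclic dilation \cite{Li} is an equivariant class whose image under the Gysin map is invertible. In the minimal model this image is a finite sum $\sum_{j\geq1}\delta_jb_j$.

We write $\W(X;k)$ for the wrapped Fukaya category, $\Perf$ for perfect modules, and $\HH$ for the Hochschild chain complex with its circle action.

\begin{Thm}[\cite{CDGG,GPS2,Gan1,Gan2}]\label{thm:OC}
Let $X$ be a graded Weinstein domain and $k$ a field. Then $\W(X;k)$ is generated by the cocores, and the open-closed map
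\[
\HH(\W(X;k))[-n]\longrightarrow\SC^*(X;k)
\]
is an equivalence of $S^1$-complexes. The closed-open map assigns to each $x\in\SH^d(X;k)$ an endomorphism of degree $d$ of the diagonal bimodule. Under the above equivalence this endomorphism acts as multiplication by $x$.
\end{Thm}

We denote the smash product of spectra by $\wedge$, the sphere spectrum by $\Sph$, and the tensor product over $\F_p$ by $\otimes$. All constructions are derived, and complexes over $\F_p$ are regarded as module spectra.

\begin{Def}
A ring spectrum $A$ is \emph{smooth} if it is a perfect module over $A\wedge A^{\op}$.
\end{Def}

Fix a prime $p$, let $G=\Z/p\subset S^1$, and let $g$ be a generator of $G$. For a spectrum $Z$ with $G$-action we write $Z^t$ for its Tate construction. The group $G$ acts on $p$-th powers by cyclic permutation. We use three facts from Nikolaus--Scholze \cite{NS}.
\begin{enumerate}
\item[(T1)] The functor $Z\mapsto Z^t$ is exact and lax symmetric monoidal, and it vanishes on objects induced from the trivial group \cite[Section I.3]{NS}.
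\item[(T2)] There is a \emph{unique} lax symmetric monoidal natural transformation $\kappa_Y\colon Y\to(Y^{\wedge p})^t$ of functors on spectra, the Tate diagonal \cite[Proposition III.3.1]{NS}.
\item[(T3)] If $V$ is a complex with circle action, then $V^t$ is the cone of multiplication by $p$ on $V^{tS^1}$ \cite[Lemma IV.4.12]{NS}. Over $\F_p$ this gives $V^t\simeq V^{tS^1}\oplus V^{tS^1}[1]$.
\end{enumerate}

\section{Weinstein domains liftable at a prime}\label{sec:liftable}

\begin{Def}
A graded Weinstein domain $X$ is \emph{liftable at $p$} if there is a smooth ring spectrum $A$ and an $\F_p$-linear equivalence
\[
\Perf\W(X;\F_p)\simeq\Perf(A\wedge\F_p).
\]
\end{Def}

\begin{Rmk}
The spectrum $A$ may have homology of infinite rank in each degree, and it may be unbounded in both directions. It need not have any geometric meaning.
\end{Rmk}

\begin{Thm}\label{thm:key}
Let $X$ be liftable at $p$ and put $V=\SC^*(X;\F_p)$. Then there is an equivalence
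\begin{equation}\label{eqn:cartier}
(V^{\otimes p})^t\simeq V^t,
\end{equation}
where $G$ acts on the right-hand side by rotating loops. If $\SH^*(X;\F_p)$ is finite dimensional and non-zero, then
\begin{enumerate}
\item the circle action is trivial,
\item $\SH^*_a(X;\F_p)=0$ unless $a$ is divisible by $p$ in $H_1(X;\Z)$,
\item $(p-1)d_-\geq-d_+$.
\end{enumerate}
\end{Thm}

\section{Proof of Theorem \ref{thm:key}}\label{sec:proof_key}

We begin with the algebra. Let $B$ be an $\F_p$-algebra and $P$ a $B$-bimodule. We write $\HH(P)$ for the Hochschild complex of $B$ with coefficients in $P$. Let $\HH^{(p)}(P)$ be the Hochschild complex of $B^{\otimes p}$ with coefficients in $P^{\otimes p}$, where the action of $B^{\otimes p}$ from one side is twisted by the cyclic permutation $g$. The group $G$ acts on $\HH^{(p)}(P)$ by permuting the factors.

For $P=B$ this complex is the $p$-fold edgewise subdivision of the cyclic bar construction. Hence, by \cite[Section 1]{BHM},
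\begin{equation}\label{eqn:subdivision}
\HH^{(p)}(B)\simeq\HH(B)
\end{equation}
equivariantly, with $G$ acting on the right through the circle.

\begin{Prop}\label{prop:localization}
Let $A$ be a smooth ring spectrum and $B=A\wedge\F_p$. For every $B$-bimodule $P$ there is an equivalence of spectra
\[
\big(\HH(P)^{\otimes p}\big)^t\simeq\HH^{(p)}(P)^t ,
\]
natural in $P$.
\end{Prop}

\begin{proof}
Put $R=A\wedge A^{\op}$. The functor $Y\mapsto Y^{\wedge p}$ from spectra to spectra with $G$-action is symmetric monoidal. So $R^{\wedge p}$ is an algebra with $G$-action, and a left $R$-module $L$ gives an equivariant left $R^{\wedge p}$-module $L^{\wedge p}$.

Let $N$ be an equivariant right $R^{\wedge p}$-module. By (T1), $N^t$ is a right module over $(R^{\wedge p})^t$. We regard it as a right $R$-module through the algebra map $\kappa_R\colon R\to(R^{\wedge p})^t$. The map $\kappa_L$ and the lax monoidal structure give a map
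\begin{equation}\label{eqn:comparison}
N^t\wedge_RL\longrightarrow\big(N\wedge_{R^{\wedge p}}L^{\wedge p}\big)^t ,
\end{equation}
natural in $N$ and $L$.

\emph{Step 1. The map \eqref{eqn:comparison} is an equivalence if $L$ is perfect.}

For $L=R$ it is the identity of $N^t$. The source is exact in $L$, so it suffices to show that the target is exact in $L$ as well. Let $L'\to L\to L''$ be a cofiber sequence. Then $L^{\wedge p}$ has an equivariant filtration by $R^{\wedge p}$-modules with graded pieces
\[
\bigvee_{I\subset G,\ |I|=i}(L'')^{\wedge I}\wedge(L')^{\wedge(G\setminus I)},\qquad i=0,\dots,p .
\]
For $0<i<p$ the group $G$ permutes the subsets $I$ freely. After applying $N\wedge_{R^{\wedge p}}-$ these pieces are therefore induced, and their Tate constructions vanish by (T1). The remaining pieces are $(L')^{\wedge p}$ and $(L'')^{\wedge p}$. This proves exactness.

\emph{Step 2. The source of \eqref{eqn:comparison} does not see the twist.}

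Since $G$ is abelian, $g$ acts on every spectrum with $G$-action by an equivariant automorphism. Together these form a symmetric monoidal automorphism of the identity functor. In particular,
\[
\tau=\mathrm{id}\wedge g\quad\text{on}\quad R^{\wedge p}=A^{\wedge p}\wedge(A^{\op})^{\wedge p}
\]
is an equivariant algebra automorphism. Let $\tau^*N$ be $N$ with the module structure restricted along $\tau$. We claim that
\begin{equation}\label{eqn:untwist}
(\tau^*N)^t\simeq N^t\quad\text{as right $R$-modules, naturally in $N$.}
\end{equation}
Both sides are restrictions of the same $(R^{\wedge p})^t$-module, along $\tau^t\circ\kappa_R$ and along $\kappa_R$ respectively. So we have to show that these two algebra maps are homotopic.

As $\kappa$ is lax symmetric monoidal, $\kappa_R$ is the composite of algebra maps
\[
A\wedge A^{\op}\xrightarrow{\ \kappa\wedge\kappa\ }(A^{\wedge p})^t\wedge\big((A^{\op})^{\wedge p}\big)^t\longrightarrow(R^{\wedge p})^t .
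\]
By naturality of the second arrow, $\tau^t\circ\kappa_R$ is the same composite with $\kappa\wedge(g^t\circ\kappa)$ as its first arrow. But $g^t\circ\kappa$ is again a lax symmetric monoidal transformation $Y\to(Y^{\wedge p})^t$. By the uniqueness in (T2) it is homotopic to $\kappa$ as such a transformation. Evaluating this homotopy on the algebra $A^{\op}$ proves \eqref{eqn:untwist}.

\emph{Step 3. Conclusion.}

Since $A$ is smooth, Step 1 applies to $L=A$. Together with Step 2 we obtain
\[
\big(N\wedge_{R^{\wedge p}}A^{\wedge p}\big)^t\simeq N^t\wedge_RA\simeq(\tau^*N)^t\wedge_RA\simeq\big(\tau^*N\wedge_{R^{\wedge p}}A^{\wedge p}\big)^t ,
\]
naturally in $N$. Now take $N=P^{\otimes p}$. This is an equivariant right module over $(B\otimes B^{\op})^{\otimes p}=R^{\wedge p}\wedge\F_p$. Because $N$ is $\F_p$-linear, smashing with $A^{\wedge p}$ over $R^{\wedge p}$ is the same as tensoring with $B^{\otimes p}$ over $(B\otimes B^{\op})^{\otimes p}$. So the outer terms are the Tate constructions of $\HH(P)^{\otimes p}$ and of $\HH^{(p)}(P)$.
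\end{proof}

The sphere spectrum enters only through (T2). The bimodule $P$ and its morphisms need not lift.

\begin{Lemma}\label{lem:count}
Let $V$ be a complex over $\F_p$ whose cohomology has finite total dimension $h$.
\begin{enumerate}
\item Each homotopy group of $(V^{\otimes p})^t$ has dimension $h$.
\item If $f\colon V\to V'$ is non-zero on cohomology, then $(f^{\otimes p})^t$ is non-zero on homotopy groups.
\item If $V$ is an $S^1$-complex, then each homotopy group of $V^t$ has dimension at most $h$, with equality if and only if the circle action is trivial.
\end{enumerate}
\end{Lemma}

\begin{proof}
Any $G$-action on a shift of $\F_p$ is trivial, since the space of automorphisms of such a complex is the discrete group $\F_p^\times$. Moreover, $\F_p^t$ has one dimensional homotopy in each degree.

For (1), write $V$ as a sum of $h$ shifts of $\F_p$. Then $V^{\otimes p}$ is the sum of $h$ shifts of $\F_p$ and an induced complex, which does not contribute.

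For (2), choose maps $i\colon\F_p[m]\to V$ and $r\colon V'\to\F_p[m]$ with $rfi=\mathrm{id}$. Then the identity of the non-zero spectrum $(\F_p[m]^{\otimes p})^t$ factors through $(f^{\otimes p})^t$.

For (3), let $(H,\delta)$ be the minimal model. The homotopy of $V^{tS^1}$ is the cohomology of $\delta$ on $H[u,u^{-1}]$. This is a free module of rank $h-2\operatorname{rank}\delta$ over the graded field $\F_p[u,u^{-1}]$. By (T3), each homotopy group of $V^t$ is the sum of an even and an odd homotopy group of $V^{tS^1}$. So its dimension is $h-2\operatorname{rank}\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Let $A$ be a lift and $B=A\wedge\F_p$. By Theorem \ref{thm:OC} and Morita invariance, $V$ is equivalent to $\HH(B)$ as an $S^1$-complex, up to a shift. Shifts do not affect \eqref{eqn:cartier}, as both sides are exact in $V$. So \eqref{eqn:cartier} is Proposition \ref{prop:localization} for $P=B$, combined with \eqref{eqn:subdivision}. From now on we assume that $\SH^*(X;\F_p)$ has finite dimension $h>0$.

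(1) By \eqref{eqn:cartier} and Lemma \ref{lem:count}(1), the homotopy groups of $V^t$ have dimension $h$. By Lemma \ref{lem:count}(3) the circle action is trivial.

(2) If $a$ is not divisible by $p$, there is a class $\theta\in H^1(X;\F_p)$ with $\theta(a)\neq0$. The cocores are disjoint disks, so $\theta$ is represented by a cocycle which vanishes on them. Evaluating it assigns a weight in $\F_p$ to each chord between cocores. The Floer operations and the open-closed map preserve the total weight, since each curve they count is a homology between its inputs and its output relative to the cocores.

Choose a weight graded dg model for the endomorphism algebra of the cocores. Multiplication by the weight is a derivation $D$ of this algebra. On Hochschild homology we have Cartan's formula
\[
\Delta\circ\iota_D+\iota_D\circ\Delta=L_D ,
\]
see \cite[Section 4.1]{Lod}. Here $\iota_D$ is the contraction, and the Lie derivative $L_D$ is multiplication by the total weight. The left-hand side vanishes by (1), while $L_D$ acts on $\SH^*_a$ as the non-zero scalar $\theta(a)$. Hence $\SH^*_a(X;\F_p)=0$.

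(3) Let $x\neq0$ be a class of degree $d=d_-$. By Theorem \ref{thm:OC} it defines a bimodule map $B\to B[d]$. The induced map $f\colon V\to V[d]$ is non-zero on cohomology, because it sends the unit to $x$. By Lemma \ref{lem:count}(2), $(f^{\otimes p})^t$ is non-zero.

The same bimodule map induces a $G$-equivariant $\F_p$-linear map $\HH^{(p)}(B)\to\HH^{(p)}(B[d])$. By \eqref{eqn:subdivision}, and since $G$ acts trivially on $\F_p[d]^{\otimes p}$, this is an equivariant map
\[
f'\colon V\longrightarrow V[pd].
\]
The naturality in Proposition \ref{prop:localization} identifies $(f')^t$ with $(f^{\otimes p})^t$. Therefore $f'$ is a non-zero class of degree $pd$ in the cohomology of the homotopy fixed points $\operatorname{End}(V)^{hG}$.

The complex $\operatorname{End}(V)$ has no cohomology in degrees below $d_--d_+$. The same then holds for its homotopy fixed points. Thus $pd_-\geq d_--d_+$, as claimed.
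\end{proof}

\section{Constructing the lifts}\label{sec:lifts}

We present the wrapped Fukaya category in two ways as a quotient of a simpler category, and then lift the quotient. All quotients are taken up to idempotent completion.

\begin{Lemma}\label{lem:quotient}
Let $A_0$ be a smooth ring spectrum and $\{E_j\}$ a set of perfect $A_0$-modules. Then there is a smooth ring spectrum $A$ such that, for every $p$, the category $\Perf(A\wedge\F_p)$ is the quotient of $\Perf(A_0\wedge\F_p)$ by the objects $E_j\wedge\F_p$.
\end{Lemma}

\begin{proof}
The $A_0$-modules which are right orthogonal to all $E_j$ form a subcategory closed under limits and colimits. Let $A$ be the endomorphism ring of the reflection of $A_0$ into this subcategory. This reflection is a compact generator, so the subcategory is the category of $A$-modules. Restriction along $A_0\to A$ is thus fully faithful, which means that $A\wedge_{A_0}A\simeq A$. In other words, the bimodule $A$ is obtained from the perfect bimodule $A_0$ by extension of scalars. Hence $A$ is smooth.

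Likewise, the modules over $A\wedge\F_p$ are the modules over $A_0\wedge\F_p$ which are right orthogonal to all $E_j\wedge\F_p$. By Neeman's localization theorem \cite{Nee}, their compact objects form the stated quotient.
\end{proof}

\begin{Prop}\label{prop:polarized}
A stably polarized Weinstein domain is liftable at every prime.
\end{Prop}

\begin{proof}
We use the sheaf model of \cite[Theorem 1.4 and Section 7]{GPS3}, which rests on the antimicrolocalization theorem of \cite{NaSh}. It provides a closed connected real analytic manifold $Q$, a compact subanalytic isotropic set $\Lambda\subset S^*Q$, and a point $q\in Q$ outside the projection of $\Lambda$, with the following property. The category $\Perf\W(X;\F_p)^{\op}$ consists of the compact objects in the category of sheaves on $Q$ whose microsupport at infinity lies in $\Lambda$ and whose stalk at $q$ vanishes. (The set $\Lambda$ is a double of the stabilized skeleton of $X$.)

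Choose a subanalytic Whitney triangulation of $Q$ whose conormal set contains $\Lambda$, and let $\mathcal S$ be its finite poset of simplices. By \cite[Section 4]{GPS3}, the sheaves constructible with respect to this triangulation are the functors from $\mathcal S$ to complexes. Such a sheaf $F$ has microsupport in $\Lambda$ if and only if its microstalks vanish at the smooth points of the conormal set outside $\Lambda$. Each of these microstalks has the form
\[
\operatorname{fib}\big(\Gamma(U_+,F)\to\Gamma(U_-,F)\big)
\]
for subanalytic open sets $U_-\subset U_+$ which do not depend on $F$.

Refine the triangulation so that $U_\pm$ are unions of open simplices. Then $\Gamma(U_\pm,F)$ is a finite limit of values of $F$, indexed by the poset of small simplices in $U_\pm$. The same finite limits make sense for functors from $\mathcal S$ to spectra. So each microstalk functor is corepresented by $E\wedge\F_p$, where $E$ is a compact object in the category of such functors. The same is true for the stalk at $q$.

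Functors from $\mathcal S$ to spectra are the modules over the endomorphism ring $A_0$ of the sum of the corepresentable functors. This ring is smooth: the bar resolution of its diagonal is finite, as it is indexed by the strictly increasing chains in $\mathcal S$. Now apply Lemma \ref{lem:quotient} to the objects $E$ just constructed, and pass to the opposite ring.
\end{proof}

\begin{Prop}\label{prop:large_p}
A Weinstein domain with $c_1(X)=0$ is liftable at all but finitely many primes.
\end{Prop}

\begin{proof}
By Giroux--Pardon \cite{GiPa}, after a deformation $X$ is the total space of a Lefschetz fibration with Weinstein fiber $F$. Let $\mathcal C$ be the category of perfect modules over the partially wrapped Fukaya category of $X$ stopped at $F$, with integer coefficients. By \cite{GPS2}, it is generated by the thimbles, which form an exceptional collection with morphism complexes of finite rank. So $\mathcal C$ is smooth and proper over $\Z$. The stop removal theorem of \cite{GPS2} identifies $\Perf\W(X)$ with the quotient of $\mathcal C$ by finitely many objects $E_1,\dots,E_r$, the linking disks of the cocores of $F$.

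Smooth and proper categories commute with filtered colimits of the base ring spectrum \cite[Section 2]{Mat}. That is, such a category over the colimit is defined at a finite stage, and so is each equivalence. The same holds for finitely many objects and isomorphisms in such a category. We apply this to
\[
\Q=\varinjlim_N\Sph[1/N]=\varinjlim_N\Z[1/N].
\]
The first description shows that $\mathcal C\otimes_\Z\Q$ and the objects $E_j$ descend to $\Sph[1/N]$ for some $N$. This gives a smooth and proper $\Sph[1/N]$-algebra $A_0$ and perfect modules $\widetilde E_j$. The second description shows that, after replacing $N$ by a multiple, $\Perf(A_0\wedge\Z)$ is equivalent to $\mathcal C[1/N]$ in such a way that $\widetilde E_j\wedge\Z$ corresponds to $E_j$.

For $\Sph[1/N]$-modules the smash products over $\Sph$ and over $\Sph[1/N]$ agree. So $A_0$ is a smooth ring spectrum, and Lemma \ref{lem:quotient} gives a lift at every prime not dividing $N$.
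\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:integral} and \ref{thm:generic}}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (3) follow from Proposition \ref{prop:polarized} and Theorem \ref{thm:key}.

For (2), let $a$ have infinite order. Choose $\theta\in H^1(X;\Z)$ with $\theta(a)=p^rm$, where $p$ does not divide $m$. Let $\widetilde X\to X$ be the cover with deck group $\Gamma=\Z/p^r$ defined by $\theta$. It is again a stably polarized Weinstein domain, and the pull-back of $\theta$ equals $p^r\widetilde\theta$ for an integral class $\widetilde\theta$.

We pull back all Floer data. Then $\SC^*(\widetilde X;\F_p)$ is the part of $\SC^*(X;\F_p[\Gamma])$ generated by the orbits on which $\theta$ is divisible by $p^r$. The local system $\F_p[\Gamma]$ is an iterated extension of trivial ones, since $\Gamma$ is a $p$-group. Hence $\SH^*(\widetilde X;\F_p)$ is finite dimensional.

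Let $\widetilde C$ be the summand of $\SC^*(\widetilde X;\F_p)$ generated by the lifts of the orbits in the class $a$. On these lifts $\widetilde\theta$ takes the value $m$, so their homology classes are not divisible by $p$. By Theorem \ref{thm:key}(2) for $\widetilde X$, the complex $\widetilde C$ is acyclic. It is a homotopy direct limit of finite complexes of free $\F_p[\Gamma]$-modules. Its coinvariants therefore agree with its derived coinvariants, and so they are acyclic too. These coinvariants compute $\SH^*_a(X;\F_p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Choose $N$ such that $H=\SH^*(X;\Z[1/N])$ is a free module and such that $X$ is liftable at all primes not dividing $N$. The latter is possible by Proposition \ref{prop:large_p}. We may assume $H\neq0$.

The Floer complex over $\Z[1/N]$ consists of free modules over a principal ideal domain and has free cohomology. So it is the sum of $H$ and a contractible complex. Homological perturbation then gives operators $\delta_j$ on $H$. Their base changes to $\Q$, and to $\F_p$ for $p\nmid N$, are the minimal models over these fields. In particular, $\SH^*(X;\F_p)=H/pH$ is finite dimensional, and its extreme degrees $d_\pm$ do not depend on $p$.

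We apply Theorem \ref{thm:key} for all $p\nmid N$. By (1), each $\delta_j$ is divisible by infinitely many primes, so it vanishes. A class of infinite order in $H_1(X;\Z)$ is divisible by only finitely many primes, so by (2) the corresponding summand of $H$ vanishes. Letting $p\to\infty$ in (3) gives $d_-\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $\psi^t$ be the Hamiltonian flow on $\Sigma$. We call $(x,t)\in\Sigma\times\R$ a \emph{pair} for $\phi$ if $\phi(x)=\psi^t(x)$. Pairs are the intersections of the graph of $\phi$ with the Lagrangian immersion $(x,t)\mapsto(x,\psi^t(x))$ into $\overline M\times M$. We call a pair \emph{non-degenerate} if this intersection is transverse. Non-degenerate pairs persist under small perturbations of $\phi$.

We perturb $\phi$ by composing it with the time-one map of a small Hamiltonian supported in a Darboux ball around a point of $\Sigma$. There are two kinds of perturbations.
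\begin{enumerate}
\item[(a)] Cutting off a linear function, we can move $\phi(x)$ to any nearby point. The perturbation tends to zero in $C^\infty$ with the distance.
\item[(b)] Cutting off a quadratic function, we can keep $\phi(x)$ fixed and change $d\phi(x)$ to any nearby symplectic map. Graphs of symplectic maps form an open subset of the Lagrangian Grassmannian. So an arbitrarily small perturbation makes a given pair non-degenerate.
\end{enumerate}

The flow $\psi^t$ preserves a volume form on $\Sigma$. By Poincar\'e recurrence, the recurrent points form a dense $G_\delta$-set. The periodic points form a countable union of closed sets, each of which has empty interior by assumption. Hence the recurrent non-periodic points are dense.

Fix a compact neighborhood $K$ of $\Sigma$. For open sets $U,U'\subset\Sigma$ with $\overline U\subset U'$ and an integer $m\geq1$, let $\mathcal O(U,U',m)$ be the set of Hamiltonians supported in $K$ whose time-one map has one of the following two properties:
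\begin{itemize}
\item it has no pair in $\overline U\times[-m,m]$;
\item it has non-degenerate pairs $(x_1,t_1)$ and $(x_2,t_2)$ with $x_1,x_2\in U'$ and $x_1\neq x_2$.
\end{itemize}
This set is open. We claim that it is dense.

Suppose that $\phi$ has a pair $(x,t)\in\overline U\times[-m,m]$. By (b) we may assume that it is non-degenerate. Choose a recurrent non-periodic point $x'\in U'$ close to $x$, and a time $T>1$ such that $\psi^T(x')$ is close to $x'$. Then $\phi(x')$ and $\psi^{t+T}(x')$ are both close to $\phi(x)=\psi^t(x)$. By (a) there is a perturbation $\phi'$ of $\phi$, as small as we like, for which $(x',t+T)$ is a pair.

The old pair persists as a non-degenerate pair $(x'',t'')$ for $\phi'$, with $x''\in U'$ and $|t''-t|<1$. If we had $x''=x'$, then $\psi^{t''}(x')=\psi^{t+T}(x')$, and $x'$ would be periodic. So $x''\neq x'$. A last perturbation of type (b) makes $(x',t+T)$ non-degenerate. If it is small enough, the other pair persists at a point of $U'$ different from $x'$. This proves the claim.

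Let $U$ and $U'$ run through a countable base of $\Sigma$, and let $m$ run through the positive integers. The intersection of the sets $\mathcal O(U,U',m)$ is residual in the Fr\'echet space of Hamiltonians supported in $K$. Let $\phi$ be the time-one map of an element of this intersection, and let $(x,t)$ be a pair for $\phi$. Choosing $U\ni x$ and $m\geq|t|$, we see that every neighborhood of $x$ contains two distinct leaf-wise intersections. So $x$ is not isolated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:leafwise}]
All coefficients are $\F_2$. By \cite[Proposition 3.1]{CFO}, the Rabinowitz Floer homology $\RFH(M,\Sigma)$ depends only on $V$. By \cite[Theorem 13.3]{Rit}, it is non-zero if $\SH^*(V)$ is non-zero. In that case every $\phi\in\Ham_c(M)$ has a leaf-wise intersection \cite{AF}. Together with Theorem \ref{thm:generic} this proves (1).

Under the assumptions of (2), Theorem \ref{thm:main} shows that $\SH^*(V)$ is infinite dimensional. As in \cite[Section 6]{AM}, we use the long exact sequence of \cite{CFO}. In it, the kernel of the map $\SH^*(V)\to\RFH(M,\Sigma)$ is the image of a map of finite rank. So $\RFH(M,\Sigma)$ is infinite dimensional. By Kang's theorem \cite{Kan}, the perturbed Rabinowitz action functional of any $\phi$ then has infinitely many critical points. Each critical point determines a leaf-wise intersection, and two of them determine the same one only if it lies on a closed leaf \cite{AF}. This proves (2).
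\end{proof}

\end{document}
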